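# Bifurcation diagrams, integral manifolds and stability for a gyrostat with singular symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** A dynamically symmetric gyrostat in two equal orthogonal constant fields admits a circle symmetry with fixed points. Savushkin and Kharlamova wrote down the bifurcation diagram of the momentum map for the top without a rotor. They left open the classification of the diagrams, the case of a gyrostat and the topology of the integral manifolds. We solve these three problems. Two of the curves in their diagram turn out to be extraneous, and the top has only one separating value of the inertia ratio. The gyrostat has exactly 18 generic types of diagram, separated by explicit curves, and four types of regular reduced energy levels. We also decide the Lyapunov stability of all relative equilibria with non-zero momentum, including the degenerate and resonant ones, for every top and for every gyrostat with inertia ratio at least 8/3.

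## Introduction

Consider a gyrostat with a fixed point, inertia tensor $\mathrm{diag}\{n,n,1\}$, $n>0$, and gyrostatic momentum $\lambda\mathbf e_3$. In two equal orthogonal constant fields its motion obeys

$$
\dot{\mathbf M}=(\mathbf M+\lambda\mathbf e_3)\times\boldsymbol\omega+\mathbf e_1\times\boldsymbol\alpha+\mathbf e_2\times\boldsymbol\beta,\qquad
\dot{\boldsymbol\alpha}=\boldsymbol\alpha\times\boldsymbol\omega,\qquad
\dot{\boldsymbol\beta}=\boldsymbol\beta\times\boldsymbol\omega .\tag{1}
$$

Here $\mathbf M=(n\omega_1,n\omega_2,\omega_3)$, the pair $\boldsymbol\alpha,\boldsymbol\beta$ is orthonormal, and $\boldsymbol\gamma=\boldsymbol\alpha\times\boldsymbol\beta$. On the phase space $P^6=TSO(3)$ there are two first integrals,

$$
H=\tfrac12\mathbf M\cdot\boldsymbol\omega-\alpha_1-\beta_2,\qquad
L=(\mathbf M+\lambda\mathbf e_3)\cdot(\boldsymbol\gamma-\mathbf e_3).\tag{2}
$$

Yehia [3] found $L$ for $n=2$. Kharlamov [4, 5] observed that it exists for every $n$, and showed how to reduce a pair of fields to orthogonal form. The corresponding circle action fixes the configurations with $\boldsymbol\gamma=\mathbf e_3$.

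The map $J=L\times H:P^6\to\mathbb R^2$ is proper. Its set of critical values is the bifurcation diagram $\Sigma$, and its fibres $J_{\ell,h}$ are the integral manifolds. Reversing the signs of $t,\boldsymbol\omega,\lambda$ reflects $\Sigma$, so we assume $\lambda\ge0$ and put $\Lambda=\lambda^2/4$.

Savushkin and Kharlamova [1] studied the top, $\lambda=0$. Their diagram consists of a ray $\delta_1$, a parabola $\delta_2$ and four curves $\delta_3,\dots,\delta_6$. They reported the separating values $n=2$, $n\approx2.538$ and $n=3$. They also proposed a full classification, and a topological analysis of the gyrostat by means of the reduced potential. The same authors return to the problem in [2]. We have not been able to consult that paper, so our comparisons refer to [1].

For $n=2$, Zotev [9] described the topology of an invariant subsystem. Conditions for the existence of precessions in several fields are studied, for example, in [10].

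We use Smale's effective potential [6], in the form suited to gyroscopic systems [7]. Kharlamov and Ryabov [8] carried out the analogous classification for the Kowalevski–Yehia gyrostat in one field.

Theorem 1 below corrects the theorem of [1] and extends it to all $\lambda$. Theorems 2 and 3 give the integral manifolds and the classification of diagrams. Theorem 4 concerns stability.

## 1. Critical points of the first integrals

Let $\psi,\theta,\phi$ be the Euler angles, with $\gamma_3=\cos\theta$. Put

$$
x=1-\cos\theta\in[0,2],\qquad \chi=\psi+\phi .
$$

Then $\alpha_1+\beta_2=(2-x)\cos\chi$, and $x$ is the parameter used in [1].

On the set $x=0$ we have $L=0$ and $dL=n(\omega_1d\gamma_1+\omega_2d\gamma_2)$. If $(\omega_1,\omega_2)\ne0$, then $dL$ and $dH$ are independent. If $\omega_1=\omega_2=0$, we obtain the pendulum motions $\ddot\chi=-2\sin\chi$. Their critical values fill the ray $\ell=0$, $h\ge-2$. The two equilibria among them give the points $P_\pm=(0,\pm2)$.

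For $x>0$ we have $dL\ne0$. In terms of the canonical momenta, $L=p_\psi-p_\phi$. With $p=p_\phi=\omega_3+\lambda$, the Hamiltonian on the level $L=\ell$ is

$$
H=\frac{p_\theta^2}{2n}+\frac{(\ell+xp)^2}{2nx(2-x)}+\frac{(p-\lambda)^2}{2}-(2-x)\cos\chi ,\tag{3}
$$

where $p$ is conjugate to $\chi$.

To include $x=2$, introduce

$$
u=u_1+iu_2=\cos(\theta/2)\,e^{i\chi/2},\qquad \tau=(\psi-\phi)/2 .
$$

The pair $(u,\sqrt{1-|u|^2}\,e^{i\tau})$ is the unit quaternion of the rotation, and $x=2-2|u|^2$. The momentum conjugate to $\tau$ is $L$. Let $v\in\mathbb C$ be the momentum conjugate to $u$. Then $G=\operatorname{Im}(\bar uv)=\ell+2p$, and (3) becomes

$$
4nH=\frac12\Big[(1-|u|^2)|v|^2+\frac{\ell^2|u|^2}{1-|u|^2}\Big]+\ell G+\frac n2(G-\ell-2\lambda)^2-8n\operatorname{Re}u^2 .\tag{4}
$$

This function is analytic for $|u|<1$ and even in $(u,v)$. The level $\{L=\ell,\ x>0\}$ is obtained by the identification

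$$
(u,v,\tau)\sim(-u,-v,\tau+\pi).\tag{5}
$$

The function (4) is a positive definite quadratic polynomial in $v$. Its minimum over $v$ is the effective potential

$$
U=W(x)-(2-x)\cos\chi,\qquad W(x)=\frac{(\ell+\lambda x)^2}{2\varphi_0(x)},\tag{6}
$$

where

$$
\varphi_0=x[2n-(n-1)x],\qquad \varphi_1=\tfrac12\varphi_0'=n-(n-1)x .
$$

Hence the critical points of $J$ with $x>0$ correspond to the critical points of $U$ in the disc $|u|<1$. The functions $U$ and (4) have the same Morse indices.

## 2. Critical motions of general type and values of the integrals

A critical point of $U$ is a relative equilibrium with $\boldsymbol\omega=\sigma(\boldsymbol\gamma-\mathbf e_3)$, where $\sigma=(\ell+\lambda x)/\varphi_0$. Differentiating (6) gives

$$
W'=\lambda\sigma-\varphi_1\sigma^2,\qquad
W''=\frac{(\lambda-2\varphi_1\sigma)^2}{\varphi_0}+(n-1)\sigma^2 .\tag{7}
$$

The point $u=0$ is always critical. It represents the uniform *rotation* about the inverted axis $\boldsymbol\gamma=-\mathbf e_3$. Put

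$$
e=W(2)=\frac{(\ell+2\lambda)^2}{8},\qquad
m=W'(2)=\frac{(\ell+2\lambda)\,[(n-2)\ell+2n\lambda]}{16}.\tag{8}
$$

Near this point $U=e-2(m+1)u_1^2-2(m-1)u_2^2+O(|u|^4)$. The index of the rotation is therefore 0 for $m<-1$, 1 for $|m|<1$, and 2 for $m>1$.

The critical points with $0<x<2$ are regular *precessions*. They satisfy $\cos\chi=\varepsilon=\pm1$ and $W'(x)=-\varepsilon$. The Hessian of $U$ in $(x,\chi)$ is $\mathrm{diag}\{W'',\ \varepsilon(2-x)\}$.

By (7), $\sigma\ne0$ at a precession. With $s=1/\sigma$ we obtain

$$
\varepsilon s^2+\lambda s=\varphi_1(x),\qquad
\ell=\frac{x(n+\varepsilon s^2)}{s},\qquad
h=\frac{\varphi_0(x)}{2s^2}-\varepsilon(2-x).\tag{9}
$$

**Lemma 1.** *Let $\ell\neq0$. Then $W\to+\infty$ and $W'\to-\infty$ as $x\to+0$.*

- *If $n\ge1$, then $W''>0$ on $(0,2]$.*
- *If $n<1$, then $W''$ has at most one zero on $(0,\infty)$, and $W'''<0$ at that zero. Moreover, $W'>0$ wherever $W''\le0$.*

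*Proof.* The limits follow from (6). For $n>1$, use (7). For $n=1$ we have $W''=\ell^2/(2x^3)$.

For $n<1$, put $\mu=2n/(1-n)$ and $k=(\ell-\lambda\mu)^2$. Then

$$
4nW=\frac{\ell^2}{x}-\frac{k}{x+\mu}+\text{const},\qquad
2nx^3W''=\ell^2-k\Big(\frac{x}{x+\mu}\Big)^3 .
$$

The last expression is a positive constant if $k=0$, and has negative derivative otherwise. If it is non-positive, then $k/(x+\mu)^2>\ell^2/x^2$, which means $W'>0$. ∎

Let $F_\pm(x)=W(x)\mp(2-x)$ be the restrictions of $U$ to $\cos\chi=\pm1$. By Lemma 1, for $\ell\ne0$ the precessions give at most three critical values:

- $a(\ell)$, the interior minimum of $F_+$. It has index 0 and exists exactly when $m>-1$.
- $b(\ell)$, an interior local minimum of $F_-$. It has index 1.
- $c(\ell)$, an interior local maximum of $F_-$. It has index 2 and can occur only for $n<1$.

The last two may merge into a degenerate critical point. Apart from transitional values of $\ell$, the critical values are in one of five *states*.

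| State | Condition | Critical values |
|---|---|---|
| A | $m<-1$ | $e$ |
| B | $-1<m<1$ and $W'<1$ on $(0,2]$ | $a<e$ |
| C | $m>1$ | $a<b<e$ |
| D | $W'=1$ has two roots in $(0,2)$, and $b<e$ | $a<b<e<c$ |
| E | $W'=1$ has two roots in $(0,2)$, and $e<b$ | $a<e<b<c$ |

States D and E require $n<1$ and $0<m<1$.

## 3. Bifurcation diagram and integral manifolds

Sections 1 and 2 exhaust the critical points of $J$, which proves the following.

**Theorem 1.** *For all $n>0$ and $\lambda\ge0$,*

$$
\Sigma=\delta_1\cup\delta_2\cup\delta_+\cup\delta_- .
$$

*Here $\delta_1=\{\ell=0,\ h\ge-2\}$ and $\delta_2=\{h=(\ell+2\lambda)^2/8\}$. The curves $\delta_\pm$ are given by (9) with $\varepsilon=\pm1$, $0<x<2$ and $s\ne0$.*

**Remark 1.** For $\lambda=0$, the curves $\delta_+$ and $\delta_-$ coincide, up to endpoints, with $\delta_3$ and $\delta_5$ of [1]. The curves $\delta_4$ and $\delta_6$ of [1] must be discarded.

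To see how they arose, we use the notation of [1], in which $u=4\varphi_1\sigma^2$. There the equation $x_1z_2u-(yu-8)z_1=0$ and its conjugate are treated as a linear system in $z_1,z_2$, and both factors of the determinant are kept. However, $z_1,z_2$ are also subject to the constraints $z_1^2=-x_1y$ and $z_1z_2=x|y|$.

For $z_1\ne0$ these constraints give $x_1z_2=-xz_1\operatorname{sgn}y$. Since $x+|y|=2$, the equation reduces to $\sigma^2\varphi_1=\operatorname{sgn}y$. The second factor, which produces $\delta_4$ and $\delta_6$, does not give solutions of the constrained system.

We turn to the integral manifolds. Write $Q_{\ell,h}=J_{\ell,h}/S^1$ for the reduced energy level.

**Theorem 2.** *Let $(\ell,h)\notin\Sigma$ and $J_{\ell,h}\ne\emptyset$. Then the manifolds are as in the table. A row involving $b$ or $c$ applies only where these values exist.*

| Values of $h$ | $\{U\le h\}$ | $Q_{\ell,h}$ | $J_{\ell,h}$ |
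|---|---|---|---|
| $b<h<e$ | annulus | $S^1\times S^2$ | $T^2\times S^2$ |
| other $h<e$ | two discs | $S^3$ | $S^1\times S^3$ |
| $\max(b,e)<h<c$ | disc with two holes | $\mathbb RP^3\,\#\,(S^1\times S^2)$ | $Y^4$ |
| other $h>e$ | disc | $\mathbb RP^3$ | $S^1\times S^3$ |

*Here $Y^4$ is a bundle over the circle with fibre $(S^1\times S^2)\,\#\,(S^1\times S^2)$, whose monodromy exchanges the two summands. Its fundamental group $\langle g,t\mid gt^2=t^2g\rangle$ is non-abelian. In particular, every regular integral manifold is connected.*

*Proof.* The hypotheses imply $\ell\ne0$, so $\mathcal M=\{U\le h\}$ is a compact surface in the disc $|u|<1$.

A circle $x=\text{const}$ misses $\mathcal M$ if $F_+>h$, and lies in $\mathcal M$ if $F_-\le h$. Otherwise it meets $\mathcal M$ in two opposite arcs centred on the real axis.

By Lemma 1, the set $\{F_+\le h\}$ is an interval, and it contains $x=2$ exactly when $h>e$. In the four rows of the table, the set $\{F_-\le h\}$ is respectively:

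1. an interval not containing 2;
2. empty;
3. two intervals, one of which contains 2;
4. one interval containing 2.

This gives the second column.

Complete the square in $v$ in (4), using the positive square root of the matrix of the quadratic form. This change commutes with $\iota(u,v)=(-u,-v)$. It identifies the energy level of (4) with

$$
N=\{|v|^2=h-U\}\cong\partial(\mathcal M\times D^2).
$$

By (5), $Q_{\ell,h}=N/\iota$, and $J_{\ell,h}$ is the mapping torus of $\iota:N\to N$.

For the annulus, $N=S^1\times S^2$ and $\iota$ rotates both factors by $\pi$. For two discs, $N$ consists of two spheres $S^3$ exchanged by $\iota$. For one disc, $N=S^3$ and $\iota$ is the antipodal map. In the first and last of these cases $\iota$ is isotopic to the identity. This gives three rows.

The disc with two holes is a disc with two 1-handles exchanged by $\iota$. So $N$ is $S^3$ with two orientable handles exchanged by the antipodal map, and $N/\iota=\mathbb RP^3\#(S^1\times S^2)$. The monodromy exchanges the two free generators of $\pi_1(N)$, which gives the stated group. ∎

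## 4. Dependence of the diagrams on the physical parameters

We say that two diagrams have the same *type* if one is mapped onto the other by a homeomorphism $(\ell,h)\mapsto(f(\ell),g(\ell,h))$ with the following properties: $f$ and $g(\ell,\cdot)$ are increasing, $P_\pm$ are fixed, and the parabola goes to the parabola.

To a diagram we assign the *word* of states met as $\ell$ runs from $-\infty$ to $+\infty$. A colon marks $\ell=0$.

By (8), $m(0)=n\Lambda$. For $n\ne2$, the quadratic function $m(\ell)$ has its extremum $\Lambda/(2-n)$ at

$$
\ell=\frac{2\lambda(n-1)}{2-n}.\tag{10}
$$

**The case $n\ge1$.** Only A, B and C occur, and the word is read off from $m(\ell)$.

As $\ell\to0$ we have $a\to-2$ and $e\to2\Lambda$. The first limit holds for every $n$, since $U\ge-2$ and $F_+(|\ell|)\to-2$.

At $\ell=0$ the function $F_-$ is convex, with

$$
F_-(0)=2,\qquad F_-'(0)=\Lambda/n-1,\qquad F_-'(2)=n\Lambda-1 .
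$$

Hence $b$ tends to a limit below $\min(2,2\Lambda)$ if $1/n<\Lambda<n$, and to 2 if $\Lambda>n$.

**The case $n<1$.** Put $\rho=\sqrt{1-n}$ and consider the roots of $W'=1$ on the whole half-line $x>0$. By (9) they are parametrized by

$$
x=\frac{\lambda s-s^2-n}{\rho^2},\qquad \ell=x\Big(\frac ns-s\Big).
$$

There are none for $\Lambda\le n$. For $\Lambda>n$ they correspond to an interval $s_1<s<s_2$ with $s_1>0$ and $s_1s_2=n$.

The function $\ell(s)$ vanishes at $s_1,\sqrt n,s_2$, and

$$
\rho^2s^2\,\ell'(s)=3s^4-2\lambda s^3+n^2 .
$$

By Rolle's theorem and Descartes' rule, $\ell(s)$ has exactly one extremum on $(s_1,\sqrt n)$, where $\ell>0$. It has exactly one on $(\sqrt n,s_2)$, where $\ell<0$.

Fix one of these two intervals and use $q=|n/s-s|$ as the parameter on it. Then $|\ell|=xq$ has a single maximum $\ell_*$, attained at some $q=q_*$.

For $0<|\ell|<\ell_*$ there are two roots $x_b<x_c$. The smaller one has $q>q_*$, so $x_b=|\ell|/q$ increases with $|\ell|$. The roots merge at $|\ell|=\ell_*$ and do not exist beyond it.

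Let $x$ be a root and $h=F_-(x)$. Then $\varphi_0(y)(F_-(y)-h)$ is a cubic in $y$ with a double zero at $y=x$. Comparing its leading and constant coefficients gives

$$
F_-(y)-h=-\frac{\rho^2(y-x)^2(y-\hat x)}{\varphi_0(y)},\qquad \hat x=\frac{q^2}{2\rho^2}.\tag{11}
$$

Thus $x<\hat x$ for $q>q_*$, $x=\hat x$ for $q=q_*$, and $x>\hat x$ for $q<q_*$. Putting $y=2$ in (11) shows that $b<e$ exactly when $q>2\rho$.

The value $q=2\rho$ corresponds to $s=1+\rho$ for $\ell<0$, and to $s=1-\rho$ for $\ell>0$. At these points

$$
\hat x=2,\qquad x=\frac{(1\pm\rho)(\lambda-2)}{\rho^2}.
$$

Define

$$
\Lambda_1=\Big(1+\frac{\rho^2}{1+\rho}\Big)^2,\qquad
\Lambda_2=\Big(1+\frac{\rho^2}{1-\rho}\Big)^2 .\tag{12}
$$

Take $j=1$ for $\ell<0$ and $j=2$ for $\ell>0$. At $q=2\rho$, the inequality $x>0$ means $\Lambda>1$, and $x<2$ means $\Lambda<\Lambda_j$. As $|\ell|$ grows from zero, there are three possibilities.

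1. **$n<\Lambda<1$.** Here $q<2\rho$ throughout. The roots merge at $x<2$, and $b>e$ until they do. The states are E, B, A.
2. **$1<\Lambda<\Lambda_j$.** Here $q_*<2\rho$, so the roots again merge at $x<2$, and $b$ crosses $e$ exactly once. Before the crossing the state is C where $m>1$ and D where $m<1$, and it ends with D. Then come E, B, A.
3. **$\Lambda>\Lambda_j$.** Here $q_*>2\rho$, so the roots merge at $x>2$. The value $b$ exists until $x_b=2$ and stays below $e$. On this interval the state is C where $m>1$ and D where $m<1$, and it ends with C. Then come B, A.

By (10), the set $\{m>1\}$ is empty for $\Lambda<2-n$. It is an interval in $\ell<0$ for $2-n<\Lambda<1/n$, and an interval containing 0 for $\Lambda>1/n$.

From (12) we get $2-n<\Lambda_1<\Lambda_2$ and $1/n<\Lambda_2$. Also

$$
(1+\rho)(n\Lambda_1-1)=\rho^2(1-\rho-\rho^2-\rho^3).
$$

So the curves $\Lambda=\Lambda_1$ and $\Lambda=1/n$ cross exactly once in $0<n<1$, at $n\approx0.704$.

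Finally, for $\Lambda>n$ we have $b\to2$ as $\ell\to0$. If $c$ reaches the axis $\ell=0$, its limit exceeds $\max(2,2\Lambda)$, because $F_-$ is strictly concave when $\ell=0$.

**Theorem 3.** *The curves*

$$
n=2,\qquad \Lambda=1,\qquad \Lambda=n,\qquad \Lambda=\frac1n,\qquad \Lambda=|n-2|,\qquad \Lambda=\Lambda_1,\ \Lambda_2\quad(n<1)
$$

*divide the quadrant $n>0$, $\Lambda\ge0$ into the 18 domains below. The type of $\Sigma$ is constant in each domain, and different domains have different types.*

| No. | Domain | Word |
|---|---|---|
| 1 | $\Lambda<\min(n,2-n)$ | AB : BA |
| 2 | $n<\Lambda<1$ | ABE : EBA |
| 3 | $1<\Lambda<2-n$ | ABED : DEBA |
| 4 | $n<1,\ 2-n<\Lambda<\min(1/n,\Lambda_1)$ | ABEDCD : DEBA |
| 5 | $n<1,\ \Lambda_1<\Lambda<1/n$ | ABCD : DEBA |
| 6 | $n<1,\ 1/n<\Lambda<\Lambda_1$ | ABEDC : CDEBA |
| 7 | $n<1,\ \max(1/n,\Lambda_1)<\Lambda<\Lambda_2$ | ABC : CDEBA |
| 8 | $n<1,\ \Lambda>\Lambda_2$, or $1\le n<2,\ \Lambda>n$ | ABC : CBA |
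| 9 | $1<n<2,\ 2-n<\Lambda<1/n$ | AB : BCBA |
| 10 | $n<2,\ 1/n<\Lambda<1$ | ABC : CBA |
| 11 | $1<\Lambda<n<2$ | ABC : CBA |
| 12 | $\Lambda<\min(1/n,n-2)$ | CB : BC |
| 13 | $0<n-2<\Lambda<1/n$ | CBAB : BC |
| 14 | $1/n<\Lambda<\min(1,n-2)$ | CBC : C |
| 15 | $1<\Lambda<n-2$ | CBC : C |
| 16 | $n>2,\ \max(1/n,n-2)<\Lambda<1$ | CBABC : C |
| 17 | $n>2,\ \max(1,n-2)<\Lambda<n$ | CBABC : C |
| 18 | $2<n<\Lambda$ | CBABC : C |

*For the top there are exactly three types: AB : BA for $n<2$, B : B for $n=2$, and CB : BC for $n>2$.*

*Proof.* The words follow from the two cases above. For the top with $n=2$ we have $m\equiv0$.

The state at a given $\ell$ is determined by the numbers of points of $\Sigma$ below and above the parabola. Hence the word is an invariant of the type.

Domains with equal words are distinguished by the position of $P_+$. It lies above the parabola in domains 10, 14 and 16. It lies strictly between the graph of $b$ and the parabola in domains 11, 15 and 17. It is the limit point of the graph of $b$ in domains 8 and 18.

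Conversely, take two diagrams from one domain. Each consists of $\delta_1$ and the continuous graphs of $a,b,c,e$. The word fixes their vertical order, and also which pair merges or crosses at each transition. Their order at $\ell=0$, relative to each other and to $P_\pm$, was found above and is constant in the domain.

Choose $f$ to match the transitional values of $\ell$. Join each cusp $b=c$ to the parabola by an auxiliary graph. If $P_+$ lies on no graph, draw through it an auxiliary graph with both ends on a neighbouring one. Now define $g$ by matching corresponding graphs, interpolating linearly between them, and translating outside the extreme ones. This gives the required homeomorphism. ∎

**Remark 2.** All 18 domains meet the physical range $n>1/2$. The values $n\approx2.538$ and $n=3$ in [1] came from intersections with the extraneous curve $\delta_4$, and they do not separate types.

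## 5. Stability of the critical motions

Let $\ell\ne0$. We call a critical motion *stable* if it is a Lyapunov stable equilibrium of the reduced system (4) with this $\ell$.

A strict minimum of $U$ is stable. This covers the precessions $a$ and the rotation with $m\le-1$. For $m=-1$ the minimum is strict because $F_+'<0$ on $(0,2)$ by Lemma 1.

A non-degenerate point of index 1 has a real pair of characteristic exponents and is unstable. This covers the precessions $b$ and the rotation with $|m|<1$.

For the rotation with $m\ge1$ we use the following classical criteria. Let $K=K_2+K_4+\cdots$ be an even analytic Hamiltonian with two degrees of freedom.

**(i)** (Arnold and Moser, see [11, Ch. 13]; Markeev [12].) Let $K_2=\nu_2I_2-\nu_1I_1$ with $0<\nu_1<\nu_2$. Fix an invariant two-torus $I_1,I_2=\text{const}$ in the cone $K_2=0$, and let $d$ be the mean of $K_4$ over it.

- If $\nu_2\ne3\nu_1$ and $d\ne0$, the origin is stable. Evenness excludes resonant cubic terms.
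- If $\nu_2=3\nu_1$, the means of $K_4$ over the closed orbits of $K_2$ on the torus have the form $d+d_1\cos\Phi$. The origin is stable if $|d|>|d_1|$ and unstable if $|d|<|d_1|$.

**(ii)** (Sokol'skii [13].) Let the normal form be $\frac{\delta}{2}\eta^2+\nu I+\sum a_{jk}\xi^jI^k$, with $\delta=\pm1$ and $\nu\ne0$. Suppose that the first non-zero coefficient $a_{j0}$ has even $j$. Then the origin is stable if $\delta a_{j0}>0$ and unstable if $\delta a_{j0}<0$.

Introduce the notation

$$
\Omega=(n-1)\ell+2n\lambda,\quad \kappa=16n,\quad S=\Omega^2+\ell^2,\quad \Delta=\Omega^2-\ell^2=\kappa m,\quad \Pi=\Delta^2-\kappa^2 .
$$

Expanding $K=4n(H-e)$ by (4), we find

$$
K_2=\tfrac12(|v|^2+\ell^2|u|^2)-\Omega G-\tfrac\kappa2\operatorname{Re}u^2,\qquad
2K_4=\ell^2|u|^4-|u|^2|v|^2+nG^2 .
$$

The linear equations are $v=\dot u+i\Omega u$ and $(\partial_t+i\Omega)^2u+\ell^2u=\kappa\bar u$. With $f(\nu)=\Delta+\nu^2+2\Omega\nu$, their frequencies satisfy $f(\nu)f(-\nu)=\kappa^2$, that is,

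$$
\nu^4-2S\nu^2+\Pi=0 .\tag{13}
$$

Note that $S^2-\Pi=4\Omega^2\ell^2+\kappa^2>0$.

**The case $m=1$.** The characteristic exponents are $0,0,\pm i\sqrt{2S}$. The Hessian of $K$ has signature $(+,+,-,0)$. Therefore (ii) applies, with $\delta=-1$.

The series $\sum a_{j0}\xi^j$ is the residual function of $K$ in the splitting lemma, and the degree and sign of its leading term are invariants. Eliminating $v$ and $u_1$ shows that the residual function is $4n$ times

$$
F_-(2-2u_2^2)-e=2W''(2)u_2^4-\tfrac43W'''(2)u_2^6+\cdots .
$$

If $W''(2)=0$, then $W'''(2)<0$ by Lemma 1. So the rotation is stable exactly when $W''(2)<0$.

**The case $m>1$.** Now (13) has roots $0<\nu_1<\nu_2$, and $f(\pm\nu_j)>0$. The general solution of the linear system is

$$
u=\sum_\xi r_\xi e^{i\vartheta_\xi},\qquad v=i\sum_\xi(\Omega+\xi)r_\xi e^{i\vartheta_\xi},\qquad \xi\in\{\pm\nu_1,\pm\nu_2\}.
$$

Here $\dot\vartheta_\xi=\xi$ and $\vartheta_{-\xi}=-\vartheta_\xi$. The amplitudes are real, and for $\xi=\pm\nu_j$ they satisfy

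$$
r_\xi^2=k_jf(-\xi),\qquad r_\xi r_{-\xi}=-\kappa k_j,\qquad k_j\ge0 .
$$

Since $2K_2=|\dot u|^2-\Delta|u|^2-\kappa\operatorname{Re}u^2$, the $j$-th mode has energy $k_j(\nu_j^4-\Pi)$. This is negative for $j=1$ and positive for $j=2$. The torus $k_1=\nu_2^2$, $k_2=\nu_1^2$ lies in the cone $K_2=0$.

Put $X=|u|^2$. Along the linear flow $|u|^2|v|^2=G^2+\dot X^2/4$, so

$$
2K_4=\Big(\ell^2X^2-\tfrac14\dot X^2+G^2\Big)+(n-2)G^2 .\tag{14}
$$

On the chosen torus, $X$ and $G$ have the following Fourier coefficients.

| Harmonic | Coefficient of $X$ | Coefficient of $G$ |
|---|---|---|
| $0$ | $4(\Delta S+\Pi)$ | $4\Omega(\Delta S-\Pi)$ |
| $\pm2\vartheta_{\nu_j}$ | $-\kappa k_j$ | $-\Omega\kappa k_j$ |
| $\pm(\vartheta_\xi+\vartheta_\eta)$, where $\xi=\nu_2$, $\eta=\pm\nu_1$ | $\hat X$, with $\hat X^2=8\Pi\Omega^2(\Delta-\xi\eta)$ | $\hat G=(\Delta+\xi\eta)\hat X/(2\Omega)$ |

The first two rows follow directly from the amplitude relations. In the last row,

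$$
\hat X=r_\xi r_{-\eta}+r_\eta r_{-\xi},\qquad
\hat G=\Omega\hat X+\tfrac12(\xi-\eta)(r_\xi r_{-\eta}-r_\eta r_{-\xi}).
$$

The stated values of $\hat X^2$ and $\hat X\hat G$ then follow from $k_1k_2=\Pi$ and the identities

$$
\begin{aligned}
f(-\xi)f(\eta)+f(\xi)f(-\eta)+2\kappa^2&=8\Omega^2(\Delta-\xi\eta),\\
f(-\xi)f(\eta)-f(\xi)f(-\eta)&=-4\Omega(\xi-\eta)(\Delta-\xi\eta).
\end{aligned}
$$

We also have $\ell^2-(\xi+\eta)^2/4=-(\Delta+\xi\eta)/2$. Parseval's formula now gives the means over the torus:

$$
\mathcal G:=\langle G^2\rangle=16\Omega^2(\Delta S-\Pi)^2+4\Omega^2\kappa^2(2S^2-\Pi)+8\Pi\Delta\kappa^2,\tag{15}
$$

$$
\big\langle\ell^2X^2-\tfrac14\dot X^2\big\rangle=16\ell^2(\Delta S+\Pi)^2+4\ell^2\kappa^2(2S^2-\Pi)-4\kappa^2\Pi S-16\Pi\Omega^2\kappa^2 .
$$

Add these two expressions and use $\Delta^2=\Pi+\kappa^2$. By (14),

$$
\mathcal D:=\langle2K_4\rangle=\mathcal D_0+(n-2)\mathcal G,\qquad
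\mathcal D_0=8S\big[8\Pi\Omega^2\ell^2+\kappa^2(3S^2-4\Pi)\big].\tag{16}
$$

The resonance $\nu_2=3\nu_1$ is equivalent to $25\Pi=9S^2$. In that case the harmonics $2\vartheta_{\nu_1}$ and $\vartheta_{\nu_2}-\vartheta_{\nu_1}$ have the same frequency, and no other frequencies coincide. The mean of $G^2$ over a closed orbit becomes $\mathcal G+\mathcal G_1\cos\Phi$, where

$$
\mathcal G_1=4\kappa^2|\Omega|\,\nu_2^2\sqrt{2\Pi\big(\Delta-\sqrt\Pi\big)} .\tag{17}
$$

In the first bracket of (14), the cross term of these two harmonics carries the factor $\ell^2-\nu_1^2+(\Delta-\sqrt\Pi)/2$. This factor is zero, because $\nu_1^2=S/5$ and $\sqrt\Pi=3S/5$. So the orbit mean of $2K_4$ is

$$
\mathcal D+(n-2)\mathcal G_1\cos\Phi .
$$

As a check, the resonant term disappears in Yehia's integrable case $n=2$.

**Theorem 4.** *Let $\ell\neq0$.*

1. *The precessions $a$ are stable and the precessions $b$ are unstable. For $n\ge1$, and for every top, there are no other precessions.*
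2. *The rotation is stable for $m\le-1$ and unstable for $-1<m<1$. For $m=1$ it is stable exactly when $W''(2)<0$, which is impossible if $n\ge1$.*
3. *Let $m>1$. If $25\Pi\ne9S^2$ and $\mathcal D\ne0$, the rotation is stable. If $25\Pi=9S^2$, it is stable for $|\mathcal D|>|n-2|\mathcal G_1$ and unstable for $|\mathcal D|<|n-2|\mathcal G_1$.*
4. *If $\lambda=0$ or $n\ge8/3$, every rotation with $m>1$ is stable. For any other fixed $n$ and $\lambda$, this holds for all but finitely many $\ell$.*

*In particular, the rotation of the top is stable if and only if $(2-n)\ell^2\ge16$ or $(n-2)\ell^2>16$.*

*Proof.* Statements 1–3 were established above. For statement 4, put $t=\Pi/S^2$. Then $0<t<\Delta/S\le1$.

First consider the resonance, with $n\ge2$. Here $t=9/25$, so $\mathcal D_0>0$. Orbit means of $G^2$ are non-negative, so $\mathcal G_1\le\mathcal G$. Therefore $\mathcal D>(n-2)\mathcal G_1$, and the rotation is stable.

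Next let $n\ge8/3$. Since $2\Omega^2=S+\Delta\ge S(1+t)$, formula (15) gives $\mathcal G\ge\kappa^2S^3(4+2t+6t^2)$. Hence

$$
\mathcal D\ge\kappa^2S^3\Big[24-32t+\tfrac23(4+2t+6t^2)\Big]=\tfrac43\kappa^2S^3(1-t)(20-3t)>0 .
$$

Now let $\lambda=0$. Then $m=(n-2)\ell^2/16$, so $m>1$ forces $n>2$. If $n<8/3$, then

$$
t<\frac\Delta S=\frac{(n-1)^2-1}{(n-1)^2+1}<\frac8{17}.
$$

So $\mathcal D_0>0$, and again $\mathcal D>0$.

Finally, let $\lambda\ne0$. Both $\mathcal D$ and $25\Pi-9S^2$ are polynomials in $\ell$. At $\ell=-2\lambda$ we have $\Delta=0$, $\Pi=-\kappa^2$ and $\Omega^2=\ell^2=S/2>0$. At this point

$$
25\Pi-9S^2<0,\qquad \mathcal D=2S\kappa^2\big[2nS^2+(5n+6)\kappa^2\big]>0 .
$$

Neither polynomial vanishes identically, so each has finitely many zeros. ∎

**Remark 3.** Unstable rotations with $m>1$ do exist. Take $n=4/3$, $\lambda^2=15/4$ and $\ell=0$. Then $m=5/4$ and $25\Pi=9S^2$. In units of $(S/5)^5$, formulas (15)–(17) give

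$$
\mathcal D=-1280,\qquad |n-2|\mathcal G_1=2304\sqrt5 .
$$

Near this point the resonance condition can be solved for $\lambda$ as a function of $\ell$. The resulting rotations with small $\ell\ne0$ are linearly stable but Lyapunov unstable.

**Remark 4.** For the top with $m>1$, the quantity $t$ runs from 0 to $(\Delta/S)^2$ as $|\ell|$ grows. So the resonance $1:3$ occurs exactly when $n>3$. It affects neither the diagram nor the stability of the rotation.

## Conclusion

We have carried out Smale's program for the two-parameter family (1). We obtained the bifurcation diagram, the Morse indices, all regular integral manifolds and all generic types of diagram. For the top, this corrects the diagram of [1] and completes its classification. The stability of relative equilibria with $\ell\ne0$ is completely decided for every top and for every gyrostat with $n\ge8/3$.

Two stability questions remain for gyrostats with $n<8/3$. The first concerns the finitely many rotations, for given $n$ and $\lambda$, at which the criteria in statement 3 of Theorem 4 turn into equalities. These require terms of degree six or higher. The second concerns the precessions of index 2 and the degenerate precessions at the cusps, which exist only in a part of the region $n<1$, $\Lambda>n$. We have also not described the singular fibres of $J$, including those over $\ell=0$.

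## References

1. A. Yu. Savushkin, I. I. Kharlamova, Bifurcation diagrams of the integral mappings of a top with singular symmetry, *Mekh. Tverd. Tela* 39 (2009); arXiv:1310.0770.
2. I. I. Kharlamova, A. Yu. Savushkin, Bifurcation diagrams involving the linear integral of Yehia, *J. Phys. A* 43 (2010), 105203.
3. H. M. Yehia, New integrable cases in the dynamics of rigid bodies, *Mech. Res. Commun.* 13 (1986), 169–172.
4. M. P. Kharlamov, Bifurcation diagrams of the Kowalevski top in two constant fields, *Regul. Chaotic Dyn.* 10 (2005), 381–398.
5. M. P. Kharlamov, Bifurcation diagrams and critical subsystems of the Kowalevski gyrostat in two constant fields, *Hiroshima Math. J.* 39 (2009), 327–350.
6. S. Smale, Topology and mechanics. I, *Invent. Math.* 10 (1970), 305–331.
7. M. P. Kharlamov, *Topological Analysis of Integrable Problems of Rigid Body Dynamics*, Leningrad Univ. Press, 1988; arXiv:1401.1015.
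8. M. P. Kharlamov, P. E. Ryabov, Smale–Fomenko diagrams and rough topological invariants of the Kowalevski–Yehia case, *Vestn. Udmurt. Univ. Mat. Mekh. Komp. Nauki* (2011), no. 4, 40–59.
9. D. B. Zotev, Phase topology of the Kowalevski top in an $SO(2)$-symmetric double force field, *Mekh. Tverd. Tela* 34 (2004), 66–71.
10. G. V. Gorr, Precession motions of a gyrostat, having a fixed point, in three homogeneous force fields, *Izv. Ross. Akad. Nauk, Mekh. Tverd. Tela* (2024), no. 2, 283–304.
11. K. R. Meyer, G. R. Hall, D. Offin, *Introduction to Hamiltonian Dynamical Systems and the N-Body Problem*, 2nd ed., Springer, 2009.
12. A. P. Markeev, Stability of a canonical system with two degrees of freedom in the presence of resonance, *Prikl. Mat. Mekh.* 32 (1968), 738–744.
13. A. G. Sokol'skii, On stability of an autonomous Hamiltonian system with two degrees of freedom under first-order resonance, *Prikl. Mat. Mekh.* 41 (1977), 24–33.
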